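\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Maximal non-Markovianity of locally controlled\\ discrete qubit dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An open quantum system can recover information that it has lost to its environment. Operations on the system alone can produce such memory effects even when the free dynamics has none. In this article we determine how large the effect can be for a qubit whose evolution alternates between a local unitary and dephasing in a birefringent plate. For every frequency distribution we prove that the trace distance measure of non-Markovianity after $n$ steps, maximized over all control sequences, equals $n\mu/2$ up to a bounded error. Here $\mu$ is the mean distance of the phase factor of one plate from its geometric median. A single sequence achieves this for all $n$. Unless one plate dephases completely, neither spin echo nor any other periodic sequence reaches the optimal rate. For thin plates and a Lorentzian spectrum the optimum exceeds that of all $\pi$ pulse sequences by an unbounded factor.
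\end{abstract}

\section{Introduction}

A quantum system in contact with an environment evolves under a family of completely positive and trace preserving maps~\cite{BP}. In the simplest case these maps form a semigroup with a Gorini--Kossakowski--Sudarshan--Lindblad generator~\cite{GKS,Lindblad}, and any two states can only become harder to tell apart as time passes.

Many systems depart from this picture, and several measures of the departure are in use~\cite{BLP,RHP,review}. That of Breuer, Laine and Piilo adds up all increases of the trace distance between two evolving states~\cite{BLP}. It has been measured with photons whose polarization is coupled to a tailored frequency spectrum~\cite{Liu}. Revivals can be bounded by system--environment correlations and by changes in the environment~\cite{review,Megier}, but such bounds depend on the trajectory that the system has followed.

Memory effects can also be created without touching the environment. Spin echo and dynamical decoupling pulses~\cite{Hahn,Viola} induce them~\cite{Addis}, and periodic driving can amplify them~\cite{Poggi,Follia}. Luoma and Piilo introduced a discrete model in which a local unitary alternates with dephasing. They singled out the echo as giving maximal information flow, in the sense that it restores the state at every second step~\cite{LP}. Sun \emph{et al.} realized this model with twenty units, each made of a half-wave plate and a quartz plate, and showed that local control turns Markovian dephasing into non-Markovian dynamics~\cite{Sun16}. Later, periodic arrangements of plates were found for which the measure grows without bound~\cite{Sun21}. These works evaluate particular controls. To our knowledge the optimum over all controls has not been determined.

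In this work we find that optimum for the model of Refs.~\cite{LP,Sun16}, with an arbitrary spectrum and up to an additive constant. The best strategy first builds a specific correlation between the qubit and its environment, and then makes the information oscillate around it. In this respect the problem resembles that of the entangling capability of a Hamiltonian~\cite{Dur}. Our construction uses the synthesis of birefringent networks~\cite{Harris}, known today as quantum signal processing~\cite{Low,Haah}. It also adapts the iterated Fourier corrections that Beauchard, Coron and Rouchon used for ensembles of Bloch equations~\cite{BCR}. All results are analytical.

\section{Theory}

The qubit is the polarization of a photon, with basis $\ket H,\ket V$, and the environment is its frequency. The two are initially uncorrelated. The frequency distribution is an arbitrary probability density, and $\av{\cdot}$ denotes the average over it. Step $k$ consists of an arbitrary unitary control $C_k$ on the qubit, followed by the plate
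\begin{equation}
U=\sum_{j=H,V}\int d\omega\,e^{in_j\omega\delta t}\,\kb jj\otimes\kb\omega\omega .
\end{equation}
At fixed $\omega$ the plate acts, up to a phase, as $Z=e^{-i\theta\sigma_z/2}$ with $\theta=(n_V-n_H)\omega\delta t$. We put $\zeta=e^{i\theta}$ and $\kappa_j=\av{\zeta^j}$. Without control the dynamics is Markovian when $|\kappa_j|$ decreases with $j\ge0$, as it does for Gaussian and Lorentzian spectra.

We write Bloch vectors as $(w,h)\in\mathbb C\oplus\mathbb R$, with Cartesian axes $e_1,e_2,e_3$, and identify $w$ with $(w,0)$. The plate is the rotation $R(w,h)=(\zeta w,h)$, and $C_k$ is a rotation $M_k$ that does not depend on $\theta$. Let $v_0$ be half the difference of the Bloch vectors of two initial states, so that $|v_0|\le1$. Their trace distance after $k$ steps is
\begin{equation}
D_k=|\av{v_k}|,\qquad v_k(\theta)=RM_kv_{k-1}(\theta),
\end{equation}
and the measure of non-Markovianity is
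\begin{equation}
\N(n)=\max_{|v_0|\le1}\sum_{k=1}^n\max\{D_k-D_{k-1},0\}.
\end{equation}

The answer will be expressed through
\begin{equation}\label{mu}
\mu=\min_{z\in\mathbb C}\av{|\zeta-z|}\in(0,1].
\end{equation}
From now on $z$ denotes a minimizer, that is, a geometric median of $\zeta$. We define
\begin{equation}
\ell=|\zeta-z|,\qquad u=(\zeta-z)/\ell .
\end{equation}
The function minimized in Eq.~\eqref{mu} is convex. It is differentiable because $\zeta$ has no atoms, and its gradient is $-\av u$. Hence
\begin{equation}\label{median}
\av u=0,\qquad \av{\zeta\bar u}=\av{(\zeta-z)\bar u}=\av\ell=\mu .
\end{equation}
We have $|z|<1$, since otherwise $\mathrm{Re}(\bar zu)<0$ almost surely. The origin is a minimizer exactly when $\kappa_1=0$.

We first bound the effect of one step. Write $v_k=(w_k,h_k)$. Then
\[
M_kv_{k-1}=R^{-1}v_k=(\bar zw_k,h_k)+(\ell\bar uw_k,0).
\]
The average of the first term has length at most $D_k$, so
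\begin{equation}\label{down}
D_{k-1}-D_k\le|\av{\ell\bar uw_k}|\le\mu .
\end{equation}
Splitting $R$ instead of $R^{-1}$ in the same way gives $D_k-D_{k-1}\le\mu$. The increases and the decreases of $D_k$ therefore add up to at most $n\mu$. Since $D_n\le|v_0|=D_0$, the increases make up at most half of this total. For every control sequence we obtain
\begin{equation}\label{upper}
\N(n)\le n\mu/2 .
\end{equation}

The same bound holds if an ancilla is added and the controls act jointly on qubit and ancilla. Let $\Delta(\theta)$ be the difference of the two states at fixed $\theta$. Conjugation by $Z^{\pm1}$ multiplies its off-diagonal blocks by $\zeta$ and $\bar\zeta$. Multiplying them by $z$ and $\bar z$ instead is a channel independent of $\theta$, which cannot increase $D$. The two results differ by at most $\ell\|\Delta\|_1\le2\ell$ in trace norm, and again $|D_k-D_{k-1}|\le\mu$.

Equation~\eqref{down} also identifies the states that nearly saturate it. Suppose that $D_{k-1}-D_k\ge\mu-\delta$, and let $\alpha=\arg\av{\ell\bar uw_k}$. From $|v_k-e^{i\alpha}u|^2\le2-2\,\mathrm{Re}(e^{-i\alpha}\bar uw_k)$ we get
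\begin{equation}\label{rigid}
\av{\ell\,|v_k-e^{i\alpha}u|^2}\le2\delta .
\end{equation}
Conversely, let $X(w,h)=(\bar w,-h)$ be the rotation of the echo pulse $\sigma_x$. We have $(RX)^2=1$ and $RXu=\zeta\bar u$. By Eq.~\eqref{median}, an echo started from $v=u$ would make the trace distance alternate between $0$ and $\mu$.

If $z=0$, then $\mu=1$ and $u=\zeta$ is reached in one step from $v_0=e_1$. The ordinary echo then gives $\N(n)=\lfloor n/2\rfloor$. If $z\ne0$, the profile $u$ is not a trigonometric polynomial in $\theta$, so no finite sequence produces it. The task is to approach it without losing too much backflow on the way.

\section{Protocol}

A constant shift of $\theta$ can be absorbed into the controls as a fixed rotation about $e_3$. We may therefore take $z$ real. If the distribution of $\zeta$ is symmetric under $\zeta\to\bar\zeta$, convexity gives a real minimizer without any shift. The protocol has two parts, a finite preparation and an echo with small corrections.

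\paragraph{Preparation.}
Fix $q\in(|z|,1)$ and write
\[
u=\zeta e^{i\phi},\qquad \phi(\theta)=\sum_{k\ge1}\frac{z^k}{k}\sin k\theta .
\]

\begin{lemma}\label{prep}
For every $m$ there are $2m+1$ controls, all rotations about $e_2$, that take $v_0=e_1$ to a vector with $\sup_\theta|v_{2m+1}-u|=O(q^{m/2})$. The same is true with $e_1$ as the rotation axis.
\end{lemma}

\begin{proof}
We follow the standard synthesis~\cite{Harris,Low,Haah}. The function $f=e^{-i\phi/2}$ is analytic for $|z|<|\zeta|<1/|z|$ and has real Laurent coefficients. Let $f_m$ be its truncation to the powers $|k|\le m$, and set $P=f_m/(1+\sup|f-f_m|)$. On the unit circle $|P|\le1$ and $P=f+O(q^m)$. By the Fej\'er--Riesz theorem there is a Laurent polynomial $Q$, with real coefficients and the same range of powers, such that $|P|^2+|Q|^2=1$. It satisfies $Q=O(q^{m/2})$.

Consider a unit vector $\psi=\sum_k\psi_k\zeta^{k/2}$ with $k=-j,-j+2,\dots,j$, where $\psi_k\in\mathbb R^2$ and $j\ge1$. The top coefficient of $|\psi|^2=1$ gives $\psi_j\cdot\psi_{-j}=0$. So there is $Y\in SO(2)$ with $Y^{-1}\psi_{-j}\propto\ket H$ and $Y^{-1}\psi_j\propto\ket V$. Then $Z^{-1}Y^{-1}\psi$ has the same form with $j-1$ in place of $j$. Starting from $\psi=(P,Q)^T$ and $j=2m$, we obtain
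\[
Y_{2m}ZY_{2m-1}\cdots ZY_0=\begin{pmatrix}P&-\bar Q\\Q&\bar P\end{pmatrix}=e^{-i\phi\sigma_z/2}+O(q^{m/2}),
\]
since a matrix in $SU(2)$ is determined by its first column. One more plate completes the rotation about $e_3$ by $\theta+\phi$, which takes $e_1$ to $u$. The real matrices $Y_j$ are Bloch rotations about $e_2$. Conjugating all of them by $e^{-i\pi\sigma_z/4}$ changes the axis to $e_1$, and leaves $Z$ and $e^{-i\phi\sigma_z/2}$ unchanged.
\end{proof}

\paragraph{Corrected echo.}
A plain echo would carry the preparation error forever and lose a little backflow in every cycle. We now remove this error while the echo runs. Assume $0<z<1$, which a shift of $\theta$ achieves whenever $z\ne0$, and prepare with rotations about $e_1$.

Let $R_1(\alpha)$ and $R_\zeta(\alpha)$ be the rotations by $\alpha$ about $e_1$ and about the equatorial axis $\zeta$. All further controls have the form $XR_1(\alpha)=R_1(\pi+\alpha)$. The rotation $RX$ is an involution that maps $e_1$ to $\zeta$, so two consecutive steps act as
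\[
RXR_1(\beta)\,RXR_1(\alpha)=R_\zeta(\beta)R_1(\alpha).
\]
Between such pairs we can insert any rotation $R_1$ by adding its angle to the next pulse. This takes no extra step and does not change the trace distance. In particular, two steps realize the \emph{cell}
\begin{equation}
S_\epsilon=R_1(-z\epsilon/2)\,R_\zeta(\epsilon)\,R_1(-z\epsilon/2).
\end{equation}

Let $v$ enter a cell, and put $\alpha=-z\epsilon/2$. Before the first plate the trace distance is $|\av v|\le\sup|v-u|$, because $\av u=0$. After that plate it is at least
\[
e_1\cdot\av{RXR_1(\alpha)v}=\av{\zeta\cdot R_1(\alpha)v}\ge\mu-\alpha^2/2-\sup|v-u| .
\]
Here we used $\av{\zeta\cdot u}=\mu$ and $\zeta\cdot R_1(\alpha)u\ge\zeta\cdot u-(1-\cos\alpha)$. Each cell thus contributes at least
\begin{equation}\label{gain}
\mu-\epsilon^2-2\sup|v-u|
\end{equation}
to the measure.

For small $\epsilon$ the cell is a rotation about $\zeta-z=\ell u$. It leaves the target in place and makes deviations from it precess at the frequency $\ell$. This lets us cancel the deviations one Fourier component at a time, in the spirit of Ref.~\cite{BCR}.

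To do so, put $y=\sin\theta$ and $t=e_3\times u$, and write
\[
v=a\,u+y\,(b\,t+c\,e_3),\qquad \xi=(a,b,c)^T,\qquad F=b+ic .
\]
The target is $\xi_*=(1,0,0)^T$, and $|v-u|\le|\xi-\xi_*|$. We regard $\xi$ as a function of $\ell$ on $I=[1-z,1+z]\subset(0,\pi)$. Since $\cos\theta=(1+z^2-\ell^2)/2z$, both $y^2$ and $p=(\cos\theta-z)/\ell$ are smooth on $I$. Using $e_1=pu-(y/\ell)t$, the maps $v\mapsto(\zeta-z)\times v$ and $v\mapsto e_1\times v$ act on $\xi$ as
\begin{equation}
A=\begin{pmatrix}0&0&0\\0&0&-\ell\\0&\ell&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&0&-y^2/\ell\\0&0&-p\\1/\ell&p&0\end{pmatrix}.
\end{equation}
Hence $R_1(\alpha)=e^{\alpha B}$ and $R_\zeta(\beta)=e^{\beta(A+zB)}$, while $e^{\tau A}$ fixes $a$ and multiplies $F$ by $e^{i\tau\ell}$.

For scalar, vector or matrix functions on $I$ and for $s\ge1$, define
\[
\|f\|_s=\sum_{j=0}^{9}\frac{s^{-j}}{j!}\sup_I|\partial_\ell^jf| ,
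\]
with Euclidean and operator norms. This norm is submultiplicative and does not increase with $s$. We write $\lesssim$ for an inequality up to a constant that depends only on $z$. Then $\|A\|_s,\|B\|_s\lesssim1$ and $\|e^{\tau A}\|_s\le e^{|\tau|/s}$.

The prepared vector has such coordinates, and
\begin{equation}\label{start}
\|\xi-\xi_*\|_1\to0\quad\text{as }m\to\infty .
\end{equation}
To see this, note that $R(-\theta)=XR(\theta)X$ and that $X$ commutes with $R_1$, so $v(-\theta)=Xv(\theta)$. The Cartesian components $(g_1,g_2,g_3)$ of $v-u$ are therefore a cosine series and two sine series. Their coefficients are $O(q^{m/2})$ for $k\le2m+1$, and $O(q^k)$ for larger $k$, where only $u$ contributes. The functions $\cos k\theta$ and $\sin(k\theta)/y$ are Chebyshev polynomials in $\cos\theta$, whose first nine derivatives are bounded by a fixed power of $k$. So $g_1$, $g_2/y$ and $g_3/y$ tend to zero in $C^9(I)$. The components of $\xi-\xi_*$ are combinations of these three functions with smooth coefficients, which proves Eq.~\eqref{start}.

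\begin{lemma}\label{stage}
There are integers $L\ge2$ and $s_*$, depending only on $z$, with the following property. Let $s\ge s_*$ be a multiple of $L$, and let $\xi$ describe a unit vector with $\|\xi-\xi_*\|_{s/L}\le(s/L)^{-8}$. Then $4s^6$ cells with $|\epsilon|=s^{-5}$, together with inserted rotations $R_1$, take $\xi$ to some $\xi'$ with $\|\xi'-\xi_*\|_s\le s^{-8}$. At the entrance of each of these cells, $\sup|v-u|\lesssim L^8s^{-7}$.
\end{lemma}

\begin{proof}
Put $d=L^8s^{-8}$. No implicit constant below depends on $s$ or $L$.

\emph{Choice of the corrections.} Let $h=i\ell F$. By Hestenes reflection at the ends of $I$~\cite{Hestenes} and a fixed cutoff, extend $h$ to a $C^9$ function supported in $(0,\pi)$. This extension is bounded in each $C^j$ norm with $j\le9$. Continue $h$ to a $2\pi$-periodic function by $h(-\ell)=\overline{h(\ell)}$. Its Fourier coefficients are then real, and
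\[
\sup|h|\lesssim d,\qquad \sup|\partial^9h|\lesssim(s/L)^9d .
\]
Let $h_s=\sum_{|k|\le s}c_ke^{-ik\ell}$ be the de la Vall\'ee Poussin sum of $h$ that reproduces all degrees up to $\lfloor s/2\rfloor$. This summation commutes with differentiation, and its multipliers lie in $[0,1]$. By Jackson's theorem it satisfies $\sup|\partial^j(h-h_s)|\lesssim s^{j-9}\sup|\partial^9h|$ for $0\le j\le9$~\cite{Zygmund}. Thus the $c_k$ are real and
\begin{equation}\label{jackson}
\|h-h_s\|_s\lesssim L^{-9}d,\qquad \gamma:=\sum_k|c_k|\lesssim sd .
\end{equation}
We take $s_*$ large enough, depending on $L$, that $\gamma\le1$ and $d\le1$.

\emph{Ideal correction.} With $B_k=e^{-kA}Be^{kA}$, consider
\[
T=e^{-sA}\,e^{c_sB}e^{A}e^{c_{s-1}B}\cdots e^{A}e^{c_{-s}B}\,e^{-sA}
=e^{c_sB_s}\cdots e^{c_{-s}B_{-s}} .
\]
Since $\|B_k\|_s\lesssim1$, we have
\[
\Big\|T\xi-\xi-\sum_kc_kB_k\xi_*\Big\|_s\lesssim\gamma^2+\gamma d .
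\]
The vector $B_k\xi_*$ has $a=0$ and $F=ie^{-ik\ell}/\ell$. The $F$ component of $\xi+\sum_kc_kB_k\xi_*$ is therefore $i(h_s-h)/\ell$. Its $a$ component is that of $\xi$, and $|v|=1$ gives $2(1-a)=(1-a)^2+y^2|F|^2$, so $\|1-a\|_s\lesssim d^2$. With Eq.~\eqref{jackson} we find
\[
\|T\xi-\xi_*\|_s\lesssim L^{-9}d+s^2d^2 .
\]

\emph{Realization by cells.} The first expression for $T$ contains $4s$ factors $e^{\pm A}$. Replace each of them by $s^5$ cells $S_{\pm\epsilon}$ with $\epsilon=s^{-5}$. The Taylor series of $S_\epsilon$ and $e^{\epsilon A}$ agree through second order, so $\|S_{\pm\epsilon}-e^{\pm\epsilon A}\|_s\lesssim\epsilon^3$. In both the ideal and the realized product, any block of consecutive factors has norm at most $\exp[4+O(\gamma)+O(s^6\epsilon^3)]\lesssim1$. By telescoping, the replacement changes the whole product, and each partial product, by $O(s^6\epsilon^3)=O(s^{-9})$. Altogether,
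\[
\|\xi'-\xi_*\|_s\le K_0\,\big(L^{-1}s^{-8}+L^{16}s^{-14}+s^{-9}\big),
\]
where $K_0$ depends only on $z$. We choose first $L\ge2K_0$ and then $s_*$, so that the right side is at most $s^{-8}$. Finally, $e^{\tau A}\xi_*=\xi_*$, so every partial product leaves $\xi$ within $O(d+\gamma+s^{-9})=O(L^8s^{-7})$ of $\xi_*$.
\end{proof}

\section{Result}

Our first result gives the largest non-Markovianity that local control can produce.

\begin{theorem}\label{main}
For every frequency distribution, every control sequence satisfies $\N(n)\le n\mu/2$. There is one infinite control sequence, depending on the spectrum only through $z$, and a constant $K$, depending only on $|z|$, such that
\begin{equation}
\frac{n\mu}{2}-K\le\N(n)\le\frac{n\mu}{2}\qquad\text{for all }n .
\end{equation}
\end{theorem}

\begin{proof}
The upper bound is Eq.~\eqref{upper}, and the case $z=0$ was settled in Section~2. For $0<z<1$, use Eq.~\eqref{start} to choose $m$ with $\|\xi-\xi_*\|_{s_*}\le s_*^{-8}$. Then apply Lemma~\ref{stage} successively with $s=s_*L,\,s_*L^2,\dots$ By Eq.~\eqref{gain}, the cells of one stage fall short of contributing $\mu$ each by at most
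\[
4s^6\,\big[s^{-10}+O(L^8s^{-7})\big]=O(L^8/s)
\]
in total. The sum of these losses over all stages is a finite number $K_1$. Hence $\N(n)\ge\mu\lfloor(n-2m-1)/2\rfloor-K_1$, and we may take $K=m+1+K_1$.
\end{proof}

The optimal rate does not require the full construction. The optical elements of Ref.~\cite{Sun16} are enough when the plate is centered on a whole number of wavelengths and the spectrum is symmetric, as it nominally is there.

\begin{theorem}\label{hwp}
Suppose that the distribution of $\zeta$ is symmetric under $\zeta\to\bar\zeta$. For every $n$ there is a sequence of half-wave plates for which the initial pair $\ket H,\ket V$ gives $\N(n)\ge n\mu/2-O(\ln n)$. After the first $O(\ln n)$ steps it is a plain echo.
\end{theorem}

\begin{proof}
Use Lemma~\ref{prep} with the real matrices $Y_j$, and include in the first control a real rotation that takes $e_3$ to $e_1$. Continue with the control $\sigma_x$. Every further pair of steps contributes $\mu-O(q^{m/2})$, and $m=\lceil2\ln n/\ln(1/q)\rceil$ gives the estimate.

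All these controls are real orthogonal matrices. Since $\sigma_z$ commutes with the plate, replacing $C_k$ by $\sigma_z^{j_k}C_k\sigma_z^{j_{k-1}}$ with $j_0=0$ changes no $D_k$. Choose $j_k\in\{0,1\}$ recursively so that every control has determinant $-1$. It then equals $\cos2\varphi\,\sigma_z+\sin2\varphi\,\sigma_x$ for some $\varphi$, which is a half-wave plate at the angle $\varphi$.
\end{proof}

Next we compare the optimum with periodic controls. These include the uniform sequences of Refs.~\cite{LP,Sun16}. They also include those of Ref.~\cite{Sun21}, whose plates can be split into copies of the thinnest one.

\begin{theorem}\label{periodic}
If $\kappa_1\ne0$, every eventually periodic control sequence has $\limsup_n\N(n)/n<\mu/2$. For any spectrum, the uniform control $C_\eta=\sqrt\eta\,\sigma_z+\sqrt{1-\eta}\,\sigma_x$ with $0<\eta\le1$ has $\N(n)/n\to0$.
\end{theorem}

\begin{proof}
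Let $W(\theta)$ be the rotation performed in one period. Its entries are trigonometric polynomials. If $\mathrm{tr}\,W$ is not constant, the rotation angle is smooth and has a nonzero derivative outside a finite set. By the Riemann--Lebesgue lemma, $W^l$ then converges weakly to the projector on the rotation axis,
\[
\Pi=\frac{W+W^T-(\mathrm{tr}\,W-1)}{3-\mathrm{tr}\,W},
\]
which is rational in $\zeta$. If $\mathrm{tr}\,W$ is constant, the Cayley--Hamilton theorem puts all powers $W^l$ in the span of $1,W,W^2$ with constant coefficients. In both cases, if $\tilde v$ is a trigonometric polynomial, every mean square limit of $W^{l_j}\tilde v$ with $l_j\to\infty$ agrees almost surely with a rational function of $\zeta$.

Suppose that $\limsup_n\N(n)/n=\mu/2$. Then there are initial pairs and steps $k_j\to\infty$ with $D_{k_j-1}-D_{k_j}\to\mu$. Otherwise all decreases after some step $k_0$ would be at most $\mu-\delta$, with $0<\delta<\mu$. A trajectory with $n_+$ increasing steps would then gain at most $\min\{n_+\mu,\,(n-n_+)(\mu-\delta)+k_0\}$, which gives a rate of at most $\mu(\mu-\delta)/(2\mu-\delta)<\mu/2$.

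Pass to a subsequence on which the $k_j$ are congruent modulo the period, and on which the initial vectors and the phases $\alpha$ in Eq.~\eqref{rigid} converge. Since $\ell\ge1-|z|>0$, that equation shows that $e^{i\alpha}u$ is a limit of the kind just described. So $u$ agrees with a rational function on a set of positive Lebesgue measure. The square of this function must be identically
\[
u^2=\frac{\zeta(\zeta-z)}{1-\bar z\zeta}.
\]
This is impossible, because $\kappa_1\ne0$ implies $z\ne0$, and the right side then has a simple zero at $z$.

For the uniform control, $\mathrm{tr}\,W=2\eta-1-2\eta\cos\theta$ is not constant. So $\av{W^n}$ converges, and $D_n-D_{n-1}\to0$ uniformly in the initial pair.
\end{proof}

Periods of growing length can still approach $\mu/2$. One prepares, runs a long echo, and undoes the preparation using $Z^{-1}=\sigma_xZ\sigma_x$. The ordinary echo has the rate $(1-|\kappa_1|)/2$, so by Theorem~\ref{periodic} it is optimal only when $\kappa_1=0$.

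To see how much is gained, consider all sequences of $\pi$ pulses, periodic or not. By this we mean that every control maps $e_3$ to $\pm e_3$. For $v_0=(w,h)$ we then have $D_k^2=h^2+|w|^2|\kappa_j|^2$, where the index $j\ge0$ changes by one in each step. The argument leading to Eq.~\eqref{upper} bounds the rate by $\mu_\pi/2$, where
\[
\mu_\pi=\max_{j\ge0}\big||\kappa_{j+1}|-|\kappa_j|\big| .
\]
An echo that starts after a suitable number of free steps attains this rate. Upper bounds on $\mu$ follow from any trial point in Eq.~\eqref{mu}. Lower bounds follow from any function $G(\omega)$ with $|G|\le1$, because writing $\bar\zeta=(\bar\zeta-\bar z)+\bar z$ gives
\begin{equation}\label{dual}
\mu\ge|\av{\bar\zeta G}|-|\av G| .
\end{equation}

The thinner plate of Ref.~\cite{Sun16} has a path difference of $80$ wavelengths, and the spectrum has a standard deviation of $2.55$~nm at $800$~nm. The phase is then Gaussian with standard deviation $1.602$, so that $\kappa_1\approx0.2771$, $\kappa_2\approx0.0059$ and $\kappa_3<10^{-5}$. The Fourier series
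\[
|\zeta-\tfrac12|\approx1.0635-0.4838\cos\theta-0.0584\cos2\theta-\cdots
\]
gives $\mu<0.930$. Equation~\eqref{dual} with $G=(\zeta-0.26)/(1-0.26\zeta)$ gives $\mu>0.927$. Since $\mu_\pi\approx0.723$, the optimal rate for this plate is about $28\%$ above that of any $\pi$ pulse sequence.

For thin plates write $\theta=\theta_0+\vartheta$, where $\vartheta$ has median zero. The trial point $e^{i\theta_0}$ and the choice $G=\mathrm{sign}\,\vartheta$ give
\begin{equation}\label{thin}
\av{\sin|\vartheta|}\le\mu\le\av{\min(|\vartheta|,2)} .
\end{equation}
For a Gaussian of standard deviation $\sigma\to0$ we get $\mu\sim\sigma\sqrt{2/\pi}$ and $\mu_\pi\sim\sigma/\sqrt e$. Their ratio tends to $\sqrt{2e/\pi}\approx1.32$. For a Lorentzian of half width $\Gamma\to0$, both sides of Eq.~\eqref{thin} have the same leading term, and
\begin{equation}
\mu=\frac{2\Gamma}{\pi}\ln\frac1\Gamma+O(\Gamma),\qquad \mu_\pi=1-e^{-\Gamma}.
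\end{equation}
The free dynamics in this last case is an exact semigroup, yet the advantage of optimal control over $\pi$ pulses is unbounded.

Finally, the result extends to continuous time and to any finite dimension. Let the interaction be $H_S\otimes\hat\omega$, where $\hat\omega$ is the frequency operator and $\av{|\omega|}<\infty$. Let $g$ be the difference between the extreme eigenvalues of $H_S$. Allow arbitrary local Hamiltonians and pulses, and let $\N_{\max}(\tau)$ be the supremum of the total increase of the trace distance up to time $\tau$. Then
\begin{equation}\label{cont}
\lim_{\tau\to\infty}\frac{\N_{\max}(\tau)}{\tau}=\frac g2\,\av{|\omega-\omega_{\rm med}|},
\end{equation}
where $\omega_{\rm med}$ is a median of the spectrum. For the upper bound, absorb $\omega_{\rm med}H_S$ into the control. The inequality $\|[H_S,\Delta]\|_1\le g\|\Delta\|_1$ then gives $|\dot D|\le g\av{|\omega-\omega_{\rm med}|}$, and at most half of the variation of $D$ is upward. For the lower bound, apply Theorem~\ref{main} to two extreme eigenvectors of $H_S$, with pulses spaced by $\delta t$. This gives the rate $\mu/(2\delta t)$. By Eq.~\eqref{thin} and dominated convergence, it tends to the right side of Eq.~\eqref{cont} as $\delta t\to0$.

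\section{Conclusions}

We have determined, up to an additive constant, how much non-Markovianity local unitary control can produce in the discrete dephasing model. The optimum is set by the geometric median of the phase distribution of one plate, and an ancilla does not raise it. Unless one plate dephases completely, restoring the initial state is not the best way to obtain backflow. It is better to build up correlations with the environment first and to keep them during the oscillation.

We have not optimized the constant $K$. The stages of the corrected echo are long, so the sequence of Theorem~\ref{hwp} is the one suited to an experiment. Our proofs use the fact that the frequency is conserved, and the corresponding optimum for an environment with its own dynamics remains open.

\end{document}
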